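\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:classification}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cst}[thm]{Construction}
\newtheorem{exa}[thm]{Example}

\newcommand{\Zb}{\mathbb Z}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Fb}{\mathbb F}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Af}{\mathfrak A}
\newcommand{\pf}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\dom}{dom}
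\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Global dimension without the axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the absence of choice, higher Yoneda Ext groups can be nonzero over the integers, and even over a field.
We determine exactly which global dimensions the prime fields can have, both in ZF and in models of homotopy type theory (HoTT).
The main result is a realization theorem.
Given a number $d(\ell)\in\{1,2,\dots,\infty\}$ for each characteristic $\ell$, we build a symmetric model of ZF in which every countable commutative noetherian ring $R$ from the ground model has global dimension
$\sup_{\pf}\big(h(\pf)+d(\chr\kappa(\pf))\big)$, where $h(\pf)$ is the classical global dimension of $R_\pf$.
In particular, $\Zb$ can have any positive global dimension.
The upper bounds come from adding generic trivializations of extensions.
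For the lower bounds we let the model vary continuously over a compact metric space, and apply Dranishnikov's realization theorem for cohomological dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how far the basic vanishing theorems of homological algebra can fail without the axiom of choice.
Yoneda's description of $\Ext_R^n(B,A)$ in terms of exact sequences~\cite{Yon} requires no resolutions, so it is available in ZF.
Christensen and Flaten~\cite{CF} developed it in HoTT and showed that it interprets to sheaf Ext in any $\infty$-topos in which sets cover.
In either foundation, the \emph{global dimension} $\gldim R$ is the least $n\geq 0$ such that $\Ext_R^{n+1}$ vanishes on all pairs of modules, and is $\infty$ if there is no such $n$.

Classically, fields have dimension $0$ and $\Zb$ has dimension $1$.
It is shown in~\cite{CF} that $\Ext^2_\Zb(B,-)$ still vanishes in HoTT for finitely presented $B$, but that $\Ext^2_\Zb$ is nonzero in the Sierpi\'nski $\infty$-topos.
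This raises the question of which dimensions are possible, and whether a bound for one ring imposes a bound for another.

The question is hardest in ZF, where the lowest case is rigid.
Blass proved that choice follows from the projectivity of free abelian groups~\cite{Bla79}, and from the vanishing of the first cohomology of discrete sets~\cite{Bla83}; see also~\cite{Nie}.
By a theorem of Bleicher~\cite{Ble}, if a single field has dimension $0$ then the axiom of multiple choice holds.
In ZF, multiple choice implies choice~\cite[Chapter~9]{Jech}.
This last implication fails in the presence of atoms, so bounds on global dimension cannot in general be transferred from permutation models, or from toposes, to ZF.
One might therefore suspect that in ZF any finite bound implies choice, or at least that the bounds in different characteristics are linked.

We show that neither is the case.
For a prime ideal $\pf$ of a noetherian ring $R$, let $\kappa(\pf)$ be the residue field and let $h(\pf)$ be the classical global dimension of $R_\pf$.
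Thus $h(\pf)$ is the height of $\pf$ if $R_\pf$ is regular, and is $\infty$ otherwise.
A \emph{characteristic} is $0$ or a prime number.

\begin{thmA}
Let $V$ be a model of ZFC, and let $d\in V$ be any function from the set of characteristics to $\{1,2,\dots,\infty\}$.
There is a symmetric extension $M$ of $V$ in which every nonzero countable commutative noetherian ring $R$ of $V$ satisfies
\[ \gldim R \ =\ \sup_{\pf\in\Spec R}\Big(h(\pf)+d\big(\chr\kappa(\pf)\big)\Big). \]
\end{thmA}

Putting $d=0$ in this formula gives the classical value.
In $M$ we have, for example,
\[ \gldim\Qb=d(0),\qquad \gldim\Fb_\ell=d(\ell),\qquad \gldim\Zb=\max\Big(d(0),\ 1+\sup_{\ell>0}d(\ell)\Big). \]
If $d$ is constant with value $n$, then the dimension of every nonzero finitely generated commutative ring goes up by exactly $n$.
Hilbert's syzygy theorem then reads $\gldim\Qb[x_1,\dots,x_r]=r+n$.
Other choices of $d$ give models in which $\Qb$ has dimension $1$ and $\Fb_2$ has infinite dimension, or the reverse.

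For the prime fields we obtain a complete classification, in both foundations.
Write $k_0=\Qb$ and $k_\ell=\Fb_\ell$.

\begin{thmB}
Let $d$ be a function from the set of characteristics to $\{0,1,\dots,\infty\}$.
\begin{enumerate}[(i)]
\item There is a symmetric extension with $\gldim k_\ell=d(\ell)$ for all $\ell$ if and only if $d$ is identically zero or nowhere zero. The necessity of this condition is a theorem of ZF.
\item There is an $\infty$-topos with $\gldim k_\ell=d(\ell)$ for all $\ell$ if and only if $d(0)=0$ or $d$ is nowhere zero. The necessity of this condition is a theorem of HoTT. The $\infty$-topos can be chosen so that excluded middle holds and sets cover.
\end{enumerate}
\end{thmB}

The model $M$ is built by repeatedly adjoining sets of Cohen reals which carry generic linear data.
Some steps trivialize an extension that is too long, and others create an extension of a permitted length.
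The difficulty is to show that the first kind of step does not undo the second.
Triviality may be witnessed by arbitrary sets of the final model, and we may be killing all classes of degree $2$ in one characteristic while trying to preserve classes of high degree in another.

Our solution is to construct families of generic models which vary continuously over a compactum $Z$.
Such a family gives an exact functor from invariant names for modules to sheaves of modules on $Z$.
When the cohomological dimensions of $Z$ are bounded by $d$, we show that a family can be continued through every step of the iteration.
A class then survives in $M$ if it is detected in the cohomology of $Z$.
Dranishnikov's compacta~\cite{Dra88,Dra01}, whose dimensions over the various prime fields are independent, supply the spaces we need.

Several ingredients have a long history.
Generic structures on sets of Cohen generics underlie the transfer theorems of Jech--Sochor and Pincus (see~\cite[Chapter~6]{Jech}), and iterated symmetric extensions are treated in general by Karagila~\cite{Kar}.
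The relation between symmetric models and Boolean toposes is due to Fourman~\cite{Fou} and Blass--\v{S}\v{c}edrov~\cite{BS}.
Bannister and Basak~\cite{BB} use a geometric morphism to compare Ext in the Solovay model with condensed Ext.
To our knowledge, the realization theorem and its proof by families over compacta are new.

Section~\ref{sec:compacta} contains the algebra and sheaf theory, Section~\ref{sec:symmetric} constructs and analyses $M$, and Section~\ref{sec:hott} treats HoTT and the classification.

\subsection*{Open questions}
\begin{enumerate}
\item Can the model in Theorem~\ref{thm:main} be made to satisfy dependent choice?
\item Does ZF prove that $\gldim\Zb$ is finite whenever the dimensions of the prime fields are bounded? Our formula describes the models constructed here, and we do not claim it for all models of ZF.
\item Is there one model in which the formula holds for noetherian rings of all cardinalities from the ground model?
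\end{enumerate}

\subsection*{Notation and conventions}
Rings are nonzero, countable, commutative and noetherian.
We write $R[X]$ for the free module on $X$, and identify ordinary sets and modules with constant objects in any topos.
``Torsion'' always refers to the underlying abelian group.
An \emph{$n$-extension} of $B$ by $A$ is an exact sequence
\[ 0\to A\to C_{n-1}\xrightarrow{\partial}\cdots\xrightarrow{\partial} C_0\xrightarrow{\varepsilon} B\to 0, \]
and we call $A$ its \emph{kernel}.
It is \emph{trivial} if a finite zig-zag of morphisms of extensions joins it to the split one.
Vanishing of $\Ext^n$ means that all $n$-extensions are trivial, so no question of size arises.
In Sections~\ref{sec:compacta} and~\ref{sec:symmetric} we fix a nowhere zero function $d$, and write $N(R)$ for the right-hand side of the formula in Theorem~\ref{thm:main}.

\section{Ext over a compactum}\label{sec:compacta}

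In this section we work in ZFC.
We first describe trivializations of extensions in terms of finite data.
We then prove a vanishing theorem for sheaves, which will remove the obstructions to continuing a family of models.

\subsection{Trivializing extensions}
Unless called ordinary, the modules in this subsection are $R$-modules in a Grothendieck topos.
If $N$ is an ordinary finitely generated module, a finite presentation of $N$ describes the module $\Hom(N,A)$ as the kernel of a map between finite powers of $A$.
For an ideal $I$, put $A[I]=\Hom(R/I,A)$.

\begin{dfn}
A module $A$ is \textbf{divisible} if $A\to\Hom(I,A)$ is an epimorphism for every ideal $I$.
For an integer $\delta\geq1$, it is \textbf{$\delta$-admissible} if it is divisible, has no $\ell$-torsion for primes $\ell$ with $d(\ell)>\delta$, and is torsion in case $d(0)>\delta$.
\end{dfn}

Injective modules are divisible, as one sees from the monomorphisms $I\otimes R[U]\to R[U]$.
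By Baer's criterion, ordinary divisible modules are injective.
By Matlis' theorem they are direct sums of injective hulls $E(R/\pf)$~\cite[\S18]{Mat}.
Such a hull is an $\ell$-primary torsion group if $\chr\kappa(\pf)=\ell>0$, and is a $\Qb$-vector space otherwise.

\begin{dfn}
Let $\xi=(A\to C_1\xrightarrow{\partial}C_0\xrightarrow{\varepsilon}B)$ be a $2$-extension.
\begin{enumerate}[(i)]
\item A \textbf{$\xi$-structure} on an object $S$ is a pair of homomorphisms $\phi:R[S]\to C_0$ and $\sigma:\ker(\varepsilon\phi)\to C_1$ such that $\partial\sigma$ is the restriction of $\phi$.
\item A \textbf{filler} of $\xi$ is a factorization $C_1\xrightarrow{i}L\xrightarrow{\rho}C_0$ of $\partial$ in which $i$ is a monomorphism and $\rho$ is an epimorphism with kernel $i(A)$.
\end{enumerate}
\end{dfn}

Structures restrict to subobjects of $S$.
For a filler we have $\ker(\varepsilon\rho)=i(C_1)$.
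Hence any map $\psi:S\to L$, extended linearly, \emph{induces} the structure $\phi=\rho\psi$, $\sigma=i^{-1}\psi$.

\begin{lem}\label{lem:structures}
Let $\xi$ be a $2$-extension of ordinary modules with divisible kernel.
\begin{enumerate}[(i)]
\item Let $L$ be a filler, let $S'$ carry a $\xi$-structure, and let $\psi:S\to L$ induce its restriction to a subset $S$. Then $\psi$ extends to a map $S'\to L$ inducing the given structure.
\item Any two $\xi$-structures on disjoint sets extend to their union. Every element of $C_0$ is the value of $\phi$ for some structure on a one-point set.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $\psi$ to any lift $\psi':R[S']\to L$ of $\phi$, and put $K=\ker(\varepsilon\phi)$.
The map $i\sigma-\psi'$ sends $K$ into $i(A)$ and vanishes on $K\cap R[S]$.
Extend it by zero to $K+R[S]$, and then to $R[S']$ using injectivity of $A$.
Adding the result to $\psi'$ proves (i).
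Since $A$ is a summand of $C_1$, there is a filler $A\oplus C_0$.
By (i) with $S=\emptyset$, all structures are induced by maps to this filler, which gives (ii).
\end{proof}

Longer extensions are reduced to this case as follows.
Let $\zeta$ be an $n$-extension with $n\geq3$, and let $\zeta_1$ be the $(n-1)$-extension of $\partial C_1$ by $A$ obtained by truncating it.
Given an epimorphism $\phi:F\to C_0$, let $\zeta^\phi$ be the pullback of $\zeta_1$ along $\ker(\varepsilon\phi)\to\partial C_1$.

\begin{lem}\label{lem:yoneda}
\begin{enumerate}[(i)]
\item A trivial $2$-extension has a filler. A $2$-extension admitting a structure with $\phi$ an epimorphism is trivial.
\item If $\zeta^\phi$ is trivial, then so is $\zeta$. If $\zeta$ is trivial, there is an epimorphism $Y\to C_0$ such that $\zeta^\phi$ is trivial whenever $\phi$ factors through $Y$.
\item Let $c\in\Ext^m(B,A)$ with $m\geq2$. There is an epimorphism $Y\to B$ such that, for any epimorphism $F\to B$ factoring through $Y$ and having kernel $K$, the class $c$ is in the image of the connecting map from $\Ext^{m-1}(K,A)$.
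\end{enumerate}
\end{lem}

\begin{proof}
The class of a $2$-extension is the image of $[C_1]\in\Ext^1(\partial C_1,A)$ under the connecting map.
If it vanishes, $[C_1]$ is the restriction of an extension of $C_0$ by $A$, which is a filler.
If $\phi$ is an epimorphism, the class is also the image of the pullback of $[C_1]$ to $\ker(\varepsilon\phi)$, and $\sigma$ splits that pullback.
This proves (i).

Any class of positive degree is killed by pullback along some epimorphism, namely the last map of an extension representing it.
With the long exact sequence, this gives (iii).
For (ii), the class $[\zeta]$ is the image of both $[\zeta_1]$ and $[\zeta^\phi]$ under connecting maps.
If it is zero, then $[\zeta_1]$ is the restriction of some $\theta\in\Ext^{n-1}(C_0,A)$.
Choose $Y\to C_0$ killing $\theta$, and note that $[\zeta^\phi]$ is a restriction of $\phi^*\theta$.
\end{proof}

\subsection{A vanishing theorem}
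A \emph{compactum} is a compact metrizable space.
Its cohomological dimension $\dim_kZ$ over a field $k$ is at most $n$ if $H_c^{j}(U;k)=0$ for all $j>n$ and all open $U\subseteq Z$.
In that case $H_c^j(U;F)=0$ for $j>n$ and every sheaf $F$ of $k$-vector spaces~\cite[II.16]{Bre}.
We use the following case of Dranishnikov's realization theorem.

\begin{thm}[\cite{Dra88}; see also~\cite{Dra01}]\label{thm:dranishnikov}
For each characteristic $\ell$ and each integer $m\geq1$, there is a compactum of cohomological dimension $m$ over $k_\ell$ and of cohomological dimension $1$ over every other prime field.
\end{thm}

Call a compactum $Z$ a \textbf{test space} if $\dim_{k_\ell}Z\leq d(\ell)$ for all $\ell$.

\begin{lem}\label{lem:test}
For each integer $m$ with $1\leq m\leq d(\ell)$, some test space $Z$ has $H^m(Z;k_\ell)\neq0$.
\end{lem}

\begin{proof}
The compactum in Theorem~\ref{thm:dranishnikov} has an open subset $U$ with $H^m_c(U;k_\ell)\neq0$.
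Let $Z$ be the one-point compactification of $U$.
Removing a point from an open set does not change $H^j_c$ for $j\geq2$, so $Z$ is a test space.
\end{proof}

\begin{dfn}
A sheaf $B$ of $R$-modules on $Z$ is \textbf{tame} if countably many local sections represent all its germs, and if for any local sections $b_1,\dots,b_n$ the module of relations
\[ \Big\{\,r\in R^n : \textstyle\sum_j r_jb_j(z)=0\,\Big\} \]
is a locally constant function of $z$.
Here $b_j(z)$ denotes the germ at $z$.
\end{dfn}

\begin{lem}\label{lem:soft}
Let $B$ be a tame sheaf on a compactum, and let $A$ be a divisible sheaf such that $A[I]$ is soft for every ideal $I$.
Then $\Ext^1(B,A)=0$.
\end{lem}

\begin{proof}
Consider an extension $0\to A\to L\to B\to0$.
Choose sections $b_1,b_2,\dots$ of $B$ over compact sets $Q_1,Q_2,\dots$ such that each germ of $B$ is $b_j(z)$ for some $j$ and some $z$ in the interior of $Q_j$.
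We construct lifts $l_j\in\Gamma(Q_j,L)$ such that, at each point $z$, every linear relation among the defined $b_j(z)$ also holds among the $l_j(z)$.
Then $b_j(z)\mapsto l_j(z)$ is well defined, linear on stalks and continuous, so it is a splitting.

Suppose $l_1,\dots,l_{n-1}$ have been chosen.
For $J\subseteq\{1,\dots,n-1\}$, put $Q_J=Q_n\cap\bigcap_{j\in J}Q_j$.
For $z\in Q_J$, let $T_{J,z}$ be the set of lifts of $b_n(z)$ which, together with the $l_j(z)$ for $j\in J$, satisfy all relations among $b_n(z)$ and these $b_j(z)$.
This set is nonempty: since $A_z$ is injective, a splitting defined on a submodule of $B_z$ extends to $B_z$.
It is a torsor under $A_z[I]$, where $I$ is the ideal of coefficients of $b_n(z)$ in the relations.

The module of relations is finitely generated and locally constant.
So the $T_{J,z}$ form a subsheaf $T_J$ of $L|_{Q_J}$, and on each piece of a finite clopen partition of $Q_J$ it is a torsor under a soft sheaf.
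Such a torsor is trivial, hence soft.
Thus sections of $T_J$ over closed subsets extend to $Q_J$.

We now define $l_n$ on $Q_J$ as a section of $T_J$, by descending induction on $|J|$.
For $J'\supsetneq J$ we have $T_{J'}\subseteq T_J$ over $Q_{J'}$.
The sections already chosen therefore glue to a section of $T_J$ over the closed set $\bigcup_{J'\supsetneq J}Q_{J'}$, and we extend it to $Q_J$.
All choices agree on overlaps, since $Q_J\cap Q_{J'}=Q_{J\cup J'}$.
The case $J=\emptyset$ gives $l_n$.
\end{proof}

\begin{pro}\label{pro:vanishing}
On a test space, $\Ext^{\delta+1}(B,A)=0$ whenever $B$ is tame and $A$ is $\delta$-admissible.
\end{pro}

\begin{proof}
Let $I$ be an ideal.
The torsion subsheaf of $A[I]$ is a filtered union of sheaves which have finite filtrations with quotients that are sheaves of $\Fb_\ell$-vector spaces, for primes with $d(\ell)\leq\delta$.
The quotient of $A[I]$ by its torsion is a sheaf of $\Qb$-vector spaces, by Matlis' theorem on stalks, and it is zero unless $d(0)\leq\delta$.
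Compactly supported cohomology commutes with filtered colimits, so $H_c^{\delta+1}(U;A[I])=0$ for all open $U$.

Let $A'$ be the $\delta$-th cosyzygy in an injective resolution $A\to D^\bullet$.
The stalks of $A$ and of the $D^j$ are injective, so the resolution splits on stalks.
Hence $A'$ is divisible, and $A[I]\to D^\bullet[I]$ is a resolution with $\delta$-th cosyzygy $A'[I]$.
The sheaves $D^j[I]=\Hom(R/I,D^j)$ are flabby.
Therefore $H^1_c(U;A'[I])\cong H_c^{\delta+1}(U;A[I])=0$ for all $U$, which implies that $A'[I]$ is soft.
By Lemma~\ref{lem:soft}, $\Ext^{\delta+1}(B,A)\cong\Ext^1(B,A')=0$.
\end{proof}

\section{Ext in a symmetric extension}\label{sec:symmetric}

We now prove the realization theorem.
The first two subsections construct the model and establish the upper bound.
The remaining ones construct families of models over test spaces and deduce the lower bound.
For the basics of symmetric extensions, see~\cite[Chapter~5]{Jech}.

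All rings belong to the ground model $V$.
The ascending chain condition on finitely generated ideals is a well-foundedness statement, so it is absolute.
Thus a ring $R$ stays noetherian in extensions of $V$, and $R^n$ acquires no new submodules.
It follows that divisibility is absolute, and that a structure on a finite set is determined by finitely many elements of $C_0$ and $C_1$.
The numbers $h(\pf)$ are also absolute, since they can be computed from a resolution of $R/\pf$ by finitely generated free modules.

\subsection{The iteration}\label{ssec:iteration}
For an ordinal $\alpha$, let $G_\alpha$ be the group of permutations of $\alpha\times\omega$ which move finitely many points and preserve the first coordinate, called the \emph{sort}.
This group will act on a forcing $\Pb_\alpha$ and on its Boolean completion $\Bb_\alpha$.
A finite set $e\subseteq\alpha\times\omega$ \emph{supports} anything that is fixed by the pointwise stabilizer $\operatorname{fix}(e)$.
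By an \emph{$\alpha$-name} we mean a hereditarily finitely supported $\Pb_\alpha$-name.
The values of these names under a generic filter form a model of ZF, the symmetric extension.
An $\alpha$-name is \emph{invariant} if it has empty support.
Anything definable in the symmetric extension from invariant names has an invariant name.

\begin{cst}\label{cst:iteration}
At each stage $\alpha$, suppose chosen a ring $R_\alpha$ and an invariant $\alpha$-name $\xi_\alpha$ for a $2$-extension of $R_\alpha$-modules.
We require that its kernel is forced to be divisible and that its terms are forced to be countable in the full generic extension.
Let $\Str^n_\alpha$ be an invariant name for the set of $\xi_\alpha$-structures on $\{1,\dots,n\}$.

A condition $p\in\Pb_\gamma$ is a finite partial function on $\gamma$ such that, for each $\alpha$ in its domain, $p|\alpha\in\Pb_\alpha$ and $p(\alpha)=(\iota,\dot u,t)$, where for some $n$:
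\begin{enumerate}[(i)]
\item $\iota$ is a list of $n$ distinct elements of $\{\alpha\}\times\omega$;
\item $\dot u\in\dom\Str^n_\alpha$ and $p|\alpha\Vdash\dot u\in\Str_\alpha^n$;
\item $t$ is a list of $n$ finite binary strings.
\end{enumerate}
We regard $p(\alpha)$ as placing the structure $\dot u$ and the strings $t$ on the indices $\iota$.
We put $q\leq p$ if $\dom q\supseteq\dom p$ and, for each $\alpha\in\dom p$, the condition $q|\alpha$ forces that $q(\alpha)$ extends the indices, structure and strings of $p(\alpha)$.
A permutation $\pi$ sends $(\iota,\dot u,t)$ to $(\pi\iota,\pi\dot u,t)$.
\end{cst}

This is a dense part of a finite support iteration of countable forcings.
So it is ccc, and $\Bb_\alpha$ is a complete subalgebra of $\Bb_\gamma$ for $\alpha\leq\gamma$.
Every condition has finite support.

By Lemma~\ref{lem:structures}(ii) and genericity, the strings at each index $(\alpha,i)$ build a real $\dot r_{\alpha,i}$, and these reals are distinct.
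The set $S_\alpha=\{\dot r_{\alpha,i}:i\in\omega\}$ carries a \emph{generic $\xi_\alpha$-structure} $(\phi_\alpha,\sigma_\alpha)$, with $\phi_\alpha$ surjective.
Both the set and the structure have invariant names.

\begin{lem}\label{lem:homogeneity}
If $\alpha\leq\gamma$ and $e\subseteq\alpha\times\omega$ supports $b\in\Bb_\gamma$, then $b\in\Bb_\alpha$.
\end{lem}

\begin{proof}
Otherwise the projections of $b$ and $\neg b$ to $\Bb_\alpha$ meet, so there are $p\leq b$ and $q\leq\neg b$ with $p|\alpha$ and $q|\alpha$ compatible.
Choose $\pi$, moving only sorts $\geq\alpha$, such that $p$ and $\pi q$ use disjoint indices in each of those sorts.
Applying Lemma~\ref{lem:structures}(ii) at the finitely many relevant stages, in increasing order, shows that $p$ and $\pi q$ are compatible.
But $\pi q\leq\neg b$.
\end{proof}

The complete subalgebra $\Bb(e)$ of elements supported by $e$ is therefore independent of the stage.
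So is the operation $\exists_eb=\bigvee_{\pi\in\operatorname{fix}(e)}\pi b$, which gives the least element of $\Bb(e)$ above $b$.

Let $\Ec_\alpha$ be the category whose objects are invariant $\alpha$-names and whose morphisms are invariant names for functions, modulo forced equality.
Let $T_e$ be the object of injective, sort-preserving maps from $e$ to $\coprod_\beta S_\beta$.
Its elements are the $\pi\dot r_e$, where $\dot r_e=(\dot r_i)_{i\in e}$.
Subobjects $U\subseteq T_e$ correspond to elements $b\in\Bb(e)$ by $b=\|\dot r_e\in U\|$, and we write $U=U_b$.
If $e$ supports $\dot x$, then
\begin{equation}\label{eq:orbit}
\pi\dot r_e\longmapsto\pi\dot x
\end{equation}
defines an invariant name for a function on $U_b$.
It is well defined because the reals are distinct.
Anything that $b$ forces about $\dot x$ and invariant parameters holds for all values of this function.

\begin{pro}
The category $\Ec_\alpha$ is a Boolean Grothendieck topos generated by the objects $U_b$.
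The functors $\Ec_\alpha\to\Ec_\gamma$ preserve finite limits and colimits.
\end{pro}

\begin{proof}
Finite limits, images, complements, quotients by equivalence relations, and disjoint unions of families in $V$ are given by their usual definitions in the symmetric extension, and these are absolute.
They satisfy Giraud's exactness axioms because they do so in ZF.
The hom-classes are sets, since a morphism $X\to Y$ is determined by Boolean values indexed by $\dom X\times\dom Y$.
Finally, $X$ is covered by the maps~\eqref{eq:orbit} for $\dot x\in\dom X$ and $b=\|\dot x\in X\|$.
\end{proof}

Call an object \textbf{countable} if it is a subquotient of a countable coproduct of objects $T_e$.
It is then countable in the full generic extension.
Since $T_e\times T_{e'}$ is a finite coproduct of objects of the same form, countable objects are closed under finite products.
They are also closed under subquotients, countable coproducts, and the formation of free modules.
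Up to isomorphism they form a set.

\begin{lem}\label{lem:countable}
\begin{enumerate}[(i)]
\item If $Y\to X$ is an epimorphism and $X$ is countable, then a countable subobject of $Y$ maps onto $X$.
\item A countable submodule of a divisible module is contained in a countable divisible submodule.
\item If $\lambda$ has uncountable cofinality, then every extension of countable modules in $\Ec_\lambda$ comes from an extension of countable modules in some $\Ec_\alpha$ with $\alpha<\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) we may assume $X=U_b$.
The images of maps from generators to $Y$ give subobjects of $U_b$ with union $U_b$, and by the ccc countably many suffice.
For (ii), let $A_0\subseteq A$ be countable.
By (i), there is a countable submodule $A_1\supseteq A_0$ whose image in $\Hom(I,A)$ contains $\Hom(I,A_0)$, for each of the countably many ideals $I$.
Iterate and take the union.
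For (iii), present each term as a subquotient of a countable coproduct of objects $T_e$.
The presentations, module operations and differentials are described by subobjects of finite products of these coproducts.
Only countably many sorts occur, so they are bounded by some $\alpha<\lambda$.
All the subobjects come from $\Ec_\alpha$ by Lemma~\ref{lem:homogeneity}.
\end{proof}

It remains to choose the $\xi_\alpha$.
We group the steps into finite blocks.
All modules in the next definition are countable.

\begin{dfn}
A \textbf{covering step} for a module $C$ uses the $2$-extension $0\to0\to C\xrightarrow{=}C$.
It adjoins an epimorphism $\phi:R[S_\alpha]\to C$.

The \textbf{killing block} for an $n$-extension $\zeta$ with divisible kernel is defined by recursion on $n\geq2$.
For $n=2$ it is one step, using $\zeta$.
For $n>2$ it is a covering step for $C_0$, followed by the killing block for $\zeta^\phi$.
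After the block $\zeta$ is trivial, by Lemma~\ref{lem:yoneda}.

The \textbf{creating block} for $(B,D,m)$, where $D$ is divisible and $m\geq1$, produces a class in $\Ext^m(B,D)$.
For $m=1$ it is one step, using the split $2$-extension $D\xrightarrow{=}D\xrightarrow{0}B\xrightarrow{=}B$.
The class is the pushout of $\ker\phi\to R[S_\alpha]\to B$ along $\sigma:\ker\phi\to D$.
For $m>1$ it is a covering step for $B$, followed by the creating block for $(\ker\phi,D,m-1)$.
The class is obtained by applying the connecting map.
\end{dfn}

\begin{cst}
We run Construction~\ref{cst:iteration} in $\omega_1$ rounds.
A round starting at stage $\alpha$ performs the following blocks in some well-order, taking one from each isomorphism class and letting $R$ range over all rings:
\begin{enumerate}[(i)]
\item a killing block for each $(\delta+1)$-extension of countable $R$-modules in $\Ec_\alpha$ with $\delta$-admissible kernel, for each $\delta\geq1$;
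\item a creating block for each $(B,D,m)$ with $B$ and $D$ countable $R$-modules in $V$ and $D$ injective.
\end{enumerate}
The total length $\lambda$ has cofinality $\omega_1$.
Put $\Bb=\Bb_\lambda$ and $\Ec=\Ec_\lambda$, and let $M\subseteq V[g]$ be the symmetric extension given by a generic filter $g$.
\end{cst}

\subsection{The upper bound}

\begin{pro}\label{pro:admissible}
A $\delta$-admissible module $A$ in $\Ec$ has injective dimension at most $\delta$.
\end{pro}

\begin{proof}
By Baer's criterion in a Grothendieck category~\cite[V.2]{Ste}, it suffices to show that $\Ext^{\delta+1}(B,A)=0$ when $B$ is a quotient of a generator $R[U_b]$.
Such a $B$ is countable.
Given an extension of $B$ by $A$, use Lemma~\ref{lem:countable}(i) to choose countable submodules of $C_0,\dots,C_\delta$ in turn, the first mapping onto $B$ and each later one onto the kernel at the previous place.
This exhibits the extension as the pushout of one with countable terms and kernel $A_0\subseteq A$.
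By Lemma~\ref{lem:countable}(ii) we can enlarge $A_0$ to be divisible, and then it is $\delta$-admissible.
By Lemma~\ref{lem:countable}(iii), the resulting extension was killed in some round.
\end{proof}

\begin{pro}\label{pro:upper}
Every $R$-module $A$ in $\Ec$ has injective dimension at most $N(R)$.
\end{pro}

\begin{proof}
Assume $N=N(R)$ is finite, and take an injective resolution $A\to D^\bullet$ in $\Ec$.
Let $D^\bullet_\ell$ be its $\ell$-primary torsion subcomplex for $\ell>0$, and let $D_0^\bullet$ be its quotient by all torsion.
Exactness and divisibility can be checked in the generic extensions $V[g]$.
There $D^\bullet$ is an ordinary injective resolution, so it is the sum of a minimal one and a contractible complex of injectives.

By Bass' formula, $E(R/\pf)$ occurs in degree $j$ of the minimal resolution only if $\Ext^j_{R_\pf}(\kappa(\pf),A_\pf)\neq0$~\cite[\S18]{Mat}.
If $\kappa(\pf)$ has characteristic $\ell$, this forces $j\leq h(\pf)\leq N-d(\ell)$.
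It follows that the canonical truncation $\tau_{\leq N-d(\ell)}D^\bullet_\ell$ is quasi-isomorphic to $D_\ell^\bullet$ and has divisible terms.
(It is zero if $d(\ell)>N$.)
In the derived category of modules in $\Ec$ we therefore have an exact triangle
\[ \bigoplus_{\ell>0}\tau_{\leq N-d(\ell)}D^\bullet_\ell\longrightarrow A\longrightarrow\tau_{\leq N-d(0)}D^\bullet_0 . \]
Both outer complexes lie in degrees $0\leq j<N$, and their terms in degree $j$ are $(N-j)$-admissible.
By Proposition~\ref{pro:admissible}, $\Ext^{N+1-j}(B,-)$ vanishes on these terms for every $B$.
Hence $\Ext^{N+1}(B,A)=0$.
\end{proof}

Modules in $M$ need not have invariant names, and neither need trivializations.
Direct sums deal with both issues.

\begin{lem}\label{lem:transfer}
\begin{enumerate}[(i)]
\item If every $n$-extension of $R$-modules in $\Ec$ is trivial, then the same holds in $M$.
\item If an extension $\zeta$ in $\Ec$ becomes trivial in $M$, then $\zeta\otimes R[U_b]$ is trivial in $\Ec$ for some $e$ and some nonzero $b\in\Bb(e)$.
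\end{enumerate}
\end{lem}

\begin{proof}
Direct sums are exact in ZF, since each element involves finitely many summands.
For (i), take a name with support $e$ for an extension in $M$, and let $b$ be the Boolean value of its being an $n$-extension.
By~\eqref{eq:orbit} it belongs to an invariant family of extensions indexed by $U_b$.
The direct sum of this family is trivial in $\Ec$, hence in $M$, and the given extension is a retract of it.
For (ii), take a name for a trivializing zig-zag, and let $b$ be the Boolean value of its being such a zig-zag of the given shape.
The direct sum of the corresponding family over $U_b$ is a zig-zag in $\Ec$ trivializing $\zeta\otimes R[U_b]$.
\end{proof}

\subsection{Generic models}
A generic filter enumerates each $S_\beta$, and these enumerations cannot be expected to vary continuously over a space.
We therefore describe genericity without them.
Fix a forcing extension $W$ of $V$ in which $\lambda$ and the power set $\mathcal P^V(\Bb)$ are countable.
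Models, spaces and sheaves will now be taken in $W$, where the results of Section~\ref{sec:compacta} apply.

\begin{dfn}
An \textbf{$\alpha$-model} $\Af$ consists of sets $\Af_\beta$ for $\beta<\alpha$, together with a \emph{type} for each \emph{tuple}.
A tuple is a sort-preserving injection $a:e\to\coprod_\beta\Af_\beta$ with $e\subseteq\alpha\times\omega$ finite.
Its type $\tp(a)$ is a $V$-generic ultrafilter on $\Bb(e)$.
We require:
\begin{enumerate}
\item[(M1)] $\tp(a|e')=\tp(a)\cap\Bb(e')$ for $e'\subseteq e$, and $\tp(a\pi^{-1})=\pi\tp(a)$ for $\pi\in G_\alpha$.
\item[(M2)] If $e\subseteq e'\subseteq\alpha\times\omega$, $b\in\Bb(e')$ and $\exists_eb\in\tp(a)$, then $a$ extends to a tuple $a'$ on $e'$ with $b\in\tp(a')$.
\end{enumerate}
\end{dfn}

\begin{exa}\label{exa:constant}
A $V$-generic ultrafilter $g$ on $\Bb_\alpha$ gives a model with $\Af_\beta=\{\beta\}\times\omega$ and $\tp(a)=\{b\in\Bb(e):\pi b\in g\}$, where $\pi\in G_\alpha$ extends $a$.
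Condition (M2) follows from genericity.
\end{exa}

A \emph{term} of $\Af$ is a pair $(\dot x,a)$ consisting of an $\alpha$-name and a tuple whose domain supports it.
We identify it with $(\pi\dot x,a\pi^{-1})$, and with $(\dot x,a')$ when $a'$ extends $a$.
Finitely many terms can thus be written using one tuple $a$, with domain $e$ say.
A bounded formula \emph{holds} of them if its Boolean value lies in $\tp(a)$.
By (M1) this is independent of the choices made.
Moreover,
\[ \|\exists y\in\dot x\ \theta(y)\|=\bigvee_{\dot y\in\dom\dot x}\exists_e\|\dot y\in\dot x\wedge\theta(\dot y)\| . \]
So genericity and (M2) show that a bounded existential statement holds exactly when it has a witness, whose name can be taken in $\dom\dot x$.

For $X\in\Ec_\alpha$, let $X(\Af)$ be the set of terms belonging to $X$, modulo equality.
By the witness property, $X\mapsto X(\Af)$ is a functor preserving finite limits and epimorphisms.
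By genericity of types, it preserves coproducts of families in $V$.
We have $S_\beta(\Af)=\Af_\beta$.
If $X$ comes from an earlier stage, then $X(\Af)$ depends only on the restriction of $\Af$ to that stage.

For a module $B$, there is a decomposition
\begin{equation}\label{eq:relations}
B^n=\coprod_{K\subseteq R^n}\{\text{$n$-tuples whose module of relations is $K$}\},
\end{equation}
which this functor preserves.
Over each summand, structures are described by finitely many elements and equations.
Thus, once $\xi_\alpha$ is chosen, $\Str^n_\alpha(\Af)$ is the set of $\xi_\alpha(\Af)$-structures on $\{1,\dots,n\}$.

\begin{pro}\label{pro:successor}
Let $\Af$ be an $\alpha$-model with $\alpha<\lambda$.
Let $S$ be a set with a $\xi_\alpha(\Af)$-structure, whose elements are labelled by reals.
Assume:
\begin{enumerate}[(a)]
\item the labels of finitely many distinct elements of $S$ are mutually Cohen generic over $V[\tau]$, for every type $\tau$ of $\Af$;
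\item every finite structure extending that on a finite subset $S'\subseteq S$ embeds in $S$ over $S'$, and the labels of the new elements can be made to extend any prescribed strings.
\end{enumerate}
Then $\Af$ extends canonically to an $(\alpha+1)$-model with $\Af_\alpha=S$, in which the generic structure is the given one.
If a tuple $s$ in $S$ carries the structure named by the term $(\dot u,a)$, with $\dot u\in\dom\Str^n_\alpha$, then $\tp(a,s)$ depends only on $\tp(a)$, on $\dot u$, and on the indexed labels of $s$.
\end{pro}

\begin{proof}
Write tuples as $c=(a,s)$, with $s$ the part of sort $\alpha$.
Say that $c$ \emph{satisfies} $p\in\Pb_{\alpha+1}$ if $\dom c$ supports $p$, if $p|\alpha\in\tp(a)$, and if the elements of $s$ at the indices of $p(\alpha)$ carry the structure named by $p(\alpha)$ and have labels extending its strings.

After enlarging $a$, we may always assume that the structure on $s$ is named by a term $(\dot u,a)$ as in the statement.
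Put $e=\dom a$ and $\tau=\tp(a)$, and let $\iota$ list $\dom s$.
Two conditions satisfied by $c$ are compatible.
Indeed, their restrictions to $\alpha$ lie in $\tau$, as does the Boolean value of $\dot u$ being a structure which extends both of theirs, and their strings are comparable.

Call a condition $p$ \emph{eligible} for $c$ if:
\begin{enumerate}
\item $\exists_e(p|\alpha)\in\tau$;
\item the indices of $p(\alpha)$ include $\iota$, and $p|\alpha$ forces that its structure restricts to $\dot u$ on $\iota$;
\item the strings of $p$ on $\iota$ are initial segments of the labels of $s$.
\end{enumerate}
We make two claims.

\emph{Every dense set $\Delta\subseteq\Pb_{\alpha+1}$ in $V$ contains an eligible condition.}
Fix strings $t$ on $\iota$, and consider the $p\in\Delta$ which satisfy (2) and whose strings extend $t$.
Their restrictions $p|\alpha$ are dense below $\|\dot u\in\Str^n_\alpha\|$, which lies in $\tau$.
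By genericity of $\tau$, one of them satisfies (1).
So the strings on $\iota$ of those $p\in\Delta$ satisfying (1) and (2) form a dense subset of $(2^{<\omega})^n$.
This subset belongs to $V[\tau]$, and (a) provides a condition which also satisfies (3).

\emph{Every eligible condition $p$ is satisfied by an extension of $c$.}
By (1) and (M2), extend $a$ to a tuple $a'$ whose domain supports $p|\alpha$ and the name in $p(\alpha)$, with $p|\alpha\in\tp(a')$.
By (2), that name evaluates to a finite structure extending the one on $s$.
Now apply (b) and (3).

For any tuple $c$, define
\[ \tp(c)=\{\,b\in\Bb(\dom c):\text{some extension of $c$ satisfies some $p\leq b$}\,\}. \]
Two extensions of $c$ can be merged into one tuple after permuting the indices outside $\dom c$, and such a permutation fixes $\Bb(\dom c)$.
So any two members of $\tp(c)$ have nonzero meet.
The set $\tp(c)$ is upward closed, and by the two claims it meets every maximal antichain of $\Bb(\dom c)$ lying in $V$.
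It is therefore a $V$-generic ultrafilter.

Equivariance in (M1) is clear.
For $e'\subseteq\dom c$ we have $\tp(c)\cap\Bb(e')\subseteq\tp(c|e')$, and equality holds since both are ultrafilters.
For (M2), suppose $\exists_{\dom c}\,b\in\tp(c)$.
The conditions lying below the complement of this element, or below $\pi b$ for some $\pi\in\operatorname{fix}(\dom c)$, form a dense set.
Some extension $c'$ of $c$ satisfies one of them, which must be of the second kind.
After enlarging $c'$ if necessary, a restriction of $c'\pi$ is the required witness.

The old types are unchanged, because $p\leq b\in\Bb_\alpha$ implies $p|\alpha\leq b$.
An eligible condition forces the generic structure on $\iota$ to be $\dot u$, so the generic structure is the given one.
Finally, applying the claims to the conditions deciding $b$ shows that $b\in\tp(c)$ if and only if some eligible condition lies below $b$.
Eligibility involves only $\tau$, $\dot u$ and the labels.
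\end{proof}

\subsection{Families of models}

\begin{dfn}
An \textbf{$\alpha$-family} over a compactum $Z$ consists of countable sets $J_\beta$ for $\beta<\alpha$, open sets $O_j\subseteq Z$ for $j\in J_\beta$, and $\alpha$-models $\Af^z$ for $z\in Z$, with
\[ \Af^z_\beta=\{\,j\in J_\beta:z\in O_j\,\}. \]
We require the type of each tuple to be a locally constant function of $z$, on the open set where that tuple is defined.
\end{dfn}

Only countably many types occur in a family.
Since tuples are finite, the union of an increasing sequence of families is a family at the limit stage.

Given an $\alpha$-family and $X\in\Ec_\alpha$, let $f^*X$ be the sheaf with stalks $X(\Af^z)$ whose sections are locally given by terms.
This is well defined because membership in $X$ and equality of terms are locally constant.
The functor $f^*$ preserves finite limits, epimorphisms, and coproducts of families in $V$.
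Hence it is exact on modules and preserves constant modules and $\delta$-admissibility.
It is compatible with extending the family.
The sheaf $f^*T_e$ is a countable coproduct of open subsets of $Z$.
Together with~\eqref{eq:relations}, this shows that \emph{$f^*$ sends countable modules to tame sheaves}.

\begin{lem}\label{lem:lift}
Suppose given an $\alpha$-family with $\alpha<\lambda$, a filler $L$ of $f^*\xi_\alpha$, and an epimorphism of sheaves $Y\to L$.
The family extends to an $(\alpha+1)$-family for which the structure $f^*(\phi_\alpha,\sigma_\alpha)$ is induced by a composite $f^*S_\alpha\to Y\to L$.
\end{lem}

\begin{proof}
The sheaf $L$ is an extension of tame sheaves, so countably many local sections represent all its germs.
Since $Z$ is second countable, we can choose these to be the images of sections $y_n$ of $Y$, defined over open sets $O_n$.
Let $J_\alpha$ be the set of pairs $(n,t)$ with $t$ a finite binary string.
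Assign to $(n,t)$ the open set $O_n$, the section $y_n$, and a real label extending $t$.
Only countably many types $\tau$ occur, and each $V[\tau]$ has countably many reals from the point of view of $W$.
By the Baire category theorem, we can choose the labels so that any finitely many are mutually Cohen generic over each $V[\tau]$.

At a point $z$, the set $\{(n,t):z\in O_n\}$ maps to $L_z$, and so carries a $\xi_\alpha(\Af^z)$-structure.
Condition (a) of Proposition~\ref{pro:successor} holds by construction.
Each element of $L_z$ has infinitely many preimages with labels extending any given string, so Lemma~\ref{lem:structures}(i) gives condition (b).
We thus obtain an $(\alpha+1)$-model at each point.

It remains to check that types are locally constant.
Suppose that at $z$ the tuple $s$ carries the structure $(\dot u,a)$.
By tameness, the kernel of $\varepsilon\phi$ on $s$ is constant near $z$.
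The structure is then determined by the values of $\phi$ on $s$ and the values of $\sigma$ on finitely many generators of this kernel.
These are local sections, and they agree with the ones named by $(\dot u,a)$ at $z$, hence near $z$.
The type of $a$ and the labels of $s$ are constant near $z$ as well.
The last assertion of Proposition~\ref{pro:successor} now applies.
\end{proof}

\begin{pro}\label{pro:blocks}
Let $Z$ be a test space, and consider a family over $Z$ defined up to the start of a block.
\begin{enumerate}[(i)]
\item If it is a killing block, the family extends through it.
\item If it is the creating block for $(B,D,m)$, then for any $c\in\Ext^m(f^*B,f^*D)$ the family extends through it so that $f^*$ sends the created class to $c$.
\end{enumerate}
\end{pro}

\begin{proof}
The $2$-extension of a covering step for $C$ has $C$ as a filler.
By Lemma~\ref{lem:lift}, the family therefore extends through such a step, with $f^*\phi$ factoring through any prescribed epimorphism of modules $Y\to f^*C$.

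For (i), let $\zeta$ be the extension to be killed.
Proposition~\ref{pro:vanishing} shows that $f^*\zeta$ is trivial.
We show by induction on the length of $\zeta$ that this suffices.
In length $2$, there is a filler by Lemma~\ref{lem:yoneda}(i), and Lemma~\ref{lem:lift} applies.
In greater length, pass through the covering step using the epimorphism from Lemma~\ref{lem:yoneda}(ii).
Then $f^*(\zeta^\phi)$ is trivial, and the induction continues.

For (ii) with $m=1$, an extension $L$ representing $c$ is a filler of the split $2$-extension.
Lemma~\ref{lem:lift} gives a map $f^*R[S_\alpha]\to L$ which lifts $f^*\phi$ and restricts to $f^*\sigma$.
So the created class is sent to $c$.
For $m>1$, pass through the covering step using Lemma~\ref{lem:yoneda}(iii), and apply induction to a preimage of $c$ under the connecting map.
\end{proof}

\subsection{The lower bound}

\begin{pro}\label{pro:lower}
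Let $\pf$ be a prime of $R$ with $h=h(\pf)$ finite, put $\ell=\chr\kappa(\pf)$, and let $m$ be an integer with $1\leq m\leq d(\ell)$.
There is a class
\[ \zeta\in\Ext^{m+h}\Big(\bigoplus_{\omega_1}R/\pf,\ R_\pf\Big) \]
in $\Ec$ such that $\zeta\otimes R[U_b]\neq0$ for every $e$ and every nonzero $b\in\Bb(e)$.
\end{pro}

\begin{proof}
Put $B=R/\pf$.
Since $R_\pf$ is regular, its minimal injective resolution $R_\pf\to D^0\to\dots\to D^h\to0$ has $D^j=\bigoplus E(R/\qf)$, the sum being over the primes $\qf\subseteq\pf$ of height $j$~\cite[\S18]{Mat}.
The last term $D=E(R/\pf)$ is countable, being a countable union of $R_\pf$-modules of finite length.
Let $\eta\in\Ext^h(D,R_\pf)$ be the class of the resolution.
Round $\nu$ creates a class $\gamma_\nu\in\Ext^m(B,D)$ in $\Ec$.
Let $\zeta$ be the class with components $\eta\circ\gamma_\nu$, for $\nu<\omega_1$.

In $W$, choose a test space $Z$ with $H^m(Z;k_\ell)\neq0$, by Lemma~\ref{lem:test}.
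The module $B$ has a resolution by finitely generated free modules and $D^j$ is injective, so the higher Ext sheaves between the corresponding constant sheaves vanish.
On $Z$ we therefore have
\[ \Ext^i(B,D^j)\cong H^i\big(Z;\Hom(B,D^j)\big). \]
The coefficient group is zero for $j<h$, and is $\kappa(\pf)$ for $j=h$.
By dimension shifting, composition with $\eta$ gives an isomorphism
\[ H^m(Z;\kappa(\pf))\cong\Ext^m(B,D)\longrightarrow\Ext^{m+h}(B,R_\pf). \]
Since $k_\ell$ is a summand of $\kappa(\pf)$, there is a class $c\in\Ext^m(B,D)$ on $Z$ with $\eta\circ c\neq0$.

Now suppose $\zeta\otimes R[U_b]=0$, with $0\neq b\in\Bb(e)$.
Choose a round $\nu$ starting at a stage $\alpha$ such that $e\subseteq\alpha\times\omega$.
In $W$ there is a $V$-generic ultrafilter on $\Bb_\alpha$ containing $b$.
Use the model of Example~\ref{exa:constant} at every point of $Z$.
This gives an $\alpha$-family for which $f^*U_b$ has a global section $u$.
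By Proposition~\ref{pro:blocks}, taking unions at limit stages, extend it to a $\lambda$-family with $f^*\gamma_\nu=c$.
In the other creating blocks we prescribe the zero class.

For any module $X$ in $\Ec$ there are natural maps $U_b\times X\to X\otimes R[U_b]\to X$, whose composite is the projection.
Applying $f^*$ and inserting $u$ exhibits $f^*X$ as a retract of the module $f^*(X\otimes R[U_b])$, naturally in $X$.
By assumption $(\eta\circ\gamma_\nu)\otimes R[U_b]=0$.
Since $f^*$ is exact, it follows that $\eta\circ c=f^*(\eta\circ\gamma_\nu)=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $V$ be a model of ZFC, and let $d\in V$ be any function from the set of characteristics to $\{1,2,\dots,\infty\}$.
There is a symmetric extension $M$ of $V$ in which every nonzero countable commutative noetherian ring $R$ of $V$ satisfies
\[ \gldim R \ =\ \sup_{\pf\in\Spec R}\Big(h(\pf)+d\big(\chr\kappa(\pf)\big)\Big). \]
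\end{thm}

\begin{proof}
Take the model $M$ of Section~\ref{ssec:iteration}.
Proposition~\ref{pro:upper} and Lemma~\ref{lem:transfer}(i) give $\gldim R\leq N(R)$.
If $h(\pf)$ is finite, Proposition~\ref{pro:lower} and Lemma~\ref{lem:transfer}(ii) give $\gldim R\geq h(\pf)+d(\chr\kappa(\pf))$.
If $h(\pf)=\infty$, then $\Ext_R^j(R/\pf,\kappa(\pf))\neq0$ in $V$ for all $j$.
These groups are computed by a resolution of $R/\pf$ by finitely generated free modules.
Such modules are projective in ZF, so the groups are the same in $M$.
\end{proof}

\section{Ext in an \texorpdfstring{$\infty$}{infinity}-topos}\label{sec:hott}

We return to the setting of~\cite{CF}.
The global dimension of a constant ring $R$ in an $\infty$-topos is the least $n$ for which the interpretation of $\prod_{A,B}(\Ext_R^{n+1}(B,A)=0)$ holds.
As in that paper, the universe is interpreted using an inaccessible cardinal, which we take larger than the sites involved.
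We use the comparison theorem of~\cite[Section~3.3]{CF}: if every object of an $\infty$-topos admits an effective epimorphism from a $0$-truncated one (``sets cover''), then in every slice the interpretation of Yoneda Ext is sheaf Ext.
Sets cover in the $\infty$-topos of sheaves on any $1$-site.

\subsection{Boolean models}

\begin{lem}\label{lem:boolean}
Let $\mathcal F$ be a Boolean Grothendieck topos, and let $\mathcal X$ be the $\infty$-topos of sheaves on a site for $\mathcal F$.
\begin{enumerate}[(i)]
\item If $\Ext^{n+1}$ vanishes on $R$-modules in $\mathcal F$, then $\gldim R\leq n$ in $\mathcal X$.
\item If $\mathcal F$ is nontrivial and some $n$-extension in $\mathcal F$ stays nontrivial over every nonzero member of a generating family, then $\gldim R\geq n$ in $\mathcal X$.
\end{enumerate}
\end{lem}

\begin{proof}
Sheaf Ext is the sheafification of the presheaf which takes $U$ to the Ext group in the slice over $U$.
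This gives (ii).
For (i), vanishing can be checked after pulling back along an effective epimorphism, so we need only consider modules over objects of $\mathcal F$.
It then suffices to show that $\Ext^{n+1}$ vanishes in each $\mathcal F/U$.
The diagonal of $U$ is complemented.
Hence an extension over $U$ is a retract of the pullback of its direct sum over $U$, which is trivial by assumption.
\end{proof}

\begin{pro}\label{pro:hott}
For every nowhere zero $d$, the formula of Theorem~\ref{thm:main} holds in an $\infty$-topos in which excluded middle holds and sets cover.
\end{pro}

\begin{proof}
Apply Lemma~\ref{lem:boolean} to $\Ec$, using Propositions~\ref{pro:upper} and~\ref{pro:lower}.
Primes with $h(\pf)=\infty$ are handled as before, since projective resolutions compute Ext in HoTT~\cite[Section~2.5]{CF}.
Excluded middle holds because the subobject classifier is $1+1$.
\end{proof}

\subsection{The dimensions of the prime fields}
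It remains to deal with the value $0$.
\emph{Multiple choice} is the statement that for every set-indexed family of inhabited sets, there merely exists a choice of a finite inhabited subset of each.
The next lemma adapts classical arguments to HoTT; the deduction of multiple choice is Bleicher's~\cite{Ble}.

\begin{lem}\label{lem:zero}
In HoTT, and also in ZF, if some prime field $k$ has global dimension $0$, then excluded middle and multiple choice hold, and $\Qb$ has global dimension $0$.
\end{lem}

\begin{proof}
The assumption says that short exact sequences of $k$-vector spaces merely split.
Our goals are propositions, so we may use the splittings.
For a proposition $P$, take a retraction $\rho$ of $k$ onto the subspace $\{x:(x=0)\vee P\}$.
Then $P$ holds if and only if $\rho(1)\neq0$, which is decidable.
This proves excluded middle.

Given a surjection $Y\to X$ of sets, choose a section $s$ of $k[Y]\to k[X]$.
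The coefficients of $s(x)$ on the fibre over $x$ sum to $1$.
So the support of $s(x)$ meets this fibre in a finite inhabited set, which proves multiple choice.

Now let $C\to B$ be an epimorphism of $\Qb$-vector spaces.
The linear sections defined on subspaces of $B$ form a chain-complete poset.
By multiple choice, assign to each proper subspace $B'$ a strictly larger subspace $B''$ with $B''/B'$ finite-dimensional.
Each section on $B'$ has an extension to $B''$.
Use multiple choice again to select finitely many extensions of each, and take their average.
Leaving total sections fixed, we obtain an inflationary map on the poset.
By the Bourbaki--Witt theorem, which needs excluded middle but no choice, it has a fixed point.
This fixed point is a section defined on all of $B$.
\end{proof}

\begin{thm}\label{thm:classification}
Let $d$ be a function from the set of characteristics to $\{0,1,\dots,\infty\}$.
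\begin{enumerate}[(i)]
\item There is a symmetric extension with $\gldim k_\ell=d(\ell)$ for all $\ell$ if and only if $d$ is identically zero or nowhere zero. The necessity of this condition is a theorem of ZF.
\item There is an $\infty$-topos with $\gldim k_\ell=d(\ell)$ for all $\ell$ if and only if $d(0)=0$ or $d$ is nowhere zero. The necessity of this condition is a theorem of HoTT. The $\infty$-topos can be chosen so that excluded middle holds and sets cover.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity follows from Lemma~\ref{lem:zero}, together with the fact that multiple choice implies choice in ZF~\cite[Chapter~9]{Jech}.
Nowhere zero functions are realized by Theorem~\ref{thm:main} and Proposition~\ref{pro:hott}, and the zero function is realized by $V$ itself.

For the remaining case of (ii), suppose $d(0)=0$.
Let $G=\prod_{\ell>0}\Zb_\ell^{d(\ell)}$, where $\Zb_\ell$ denotes the $\ell$-adic integers and an infinite exponent means a countable power.
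Let $\mathcal F$ be the Boolean topos of continuous $G$-sets.
If $B$ is a finite-dimensional $k_\ell$-vector space in $\mathcal F$, then $\Ext^j(B,A)=H^j(G;\Hom(B,A))$.
This vanishes for $j>d(\ell)$, since $G$ has $\ell$-cohomological dimension $d(\ell)$ for $\ell>0$ and has no higher cohomology with coefficients in $\Qb$-vector spaces~\cite[Chapter~I]{Ser}.
The generators $k_\ell[G/U]$, for $U$ open, are finite-dimensional.
So Baer's criterion and Lemma~\ref{lem:boolean}(i) give the upper bounds.

For an integer $m$ with $1\leq m\leq d(\ell)$, every open subgroup $U$ has $\Zb_\ell^m$ as a direct factor, so there is a nonzero $c_U\in H^m(U;\Fb_\ell)$.
Together these define a class in
\[ \Ext^m\Big(\bigoplus_U\Fb_\ell[G/U],\ \Fb_\ell\Big)\cong\prod_UH^m(U;\Fb_\ell). \]
Its restriction to any open $U$ is nonzero, since on the line spanned by the identity coset of $G/U$ it gives $c_U$.
Lemma~\ref{lem:boolean}(ii) gives the lower bounds.
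\end{proof}

\begin{thebibliography}{Dra88}

\bibitem[BB]{BB} N.~Bannister and D.~Basak, \emph{Condensed sets and the Solovay model}, preprint, 2026.

\bibitem[Bla79]{Bla79} A.~Blass, \emph{Injectivity, projectivity, and the axiom of choice}, Trans. Amer. Math. Soc. \textbf{255} (1979), 31--59.

\bibitem[Bla83]{Bla83} A.~Blass, \emph{Cohomology detects failures of the axiom of choice}, Trans. Amer. Math. Soc. \textbf{279} (1983), 257--269.

\bibitem[B\v{S}]{BS} A.~Blass and A.~\v{S}\v{c}edrov, \emph{Freyd's models for the independence of the axiom of choice}, Mem. Amer. Math. Soc. \textbf{79} (1989), no.~404.

\bibitem[Ble]{Ble} M.~N.~Bleicher, \emph{Some theorems on vector spaces and the axiom of choice}, Fund. Math. \textbf{54} (1964), 95--107.

\bibitem[Bre]{Bre} G.~E.~Bredon, \emph{Sheaf theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem[CF]{CF} J.~D.~Christensen and J.~G.~Taxer{\aa}s Flaten, \emph{Ext groups in homotopy type theory}, arXiv:2305.09639.

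\bibitem[Dra88]{Dra88} A.~N.~Dranishnikov, \emph{Homological dimension theory}, Uspekhi Mat. Nauk \textbf{43} (1988), no.~4, 11--55.

\bibitem[Dra01]{Dra01} A.~N.~Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, Topology Atlas Invited Contributions \textbf{6} (2001), no.~3, arXiv:math/0501523.

\bibitem[Fou]{Fou} M.~P.~Fourman, \emph{Sheaf models for set theory}, J. Pure Appl. Algebra \textbf{19} (1980), 91--101.

\bibitem[Jech]{Jech} T.~Jech, \emph{The axiom of choice}, North-Holland, 1973.

\bibitem[Kar]{Kar} A.~Karagila, \emph{Iterating symmetric extensions}, J. Symb. Log. \textbf{84} (2019), 123--159.

\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Nie]{Nie} M.~A.~Niemiro, \emph{Nielsen--Schreier implies choice}, arXiv:2612.02977.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

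\bibitem[Ste]{Ste} B.~Stenstr\"om, \emph{Rings of quotients}, Springer, 1975.

\bibitem[Yon]{Yon} N.~Yoneda, \emph{On Ext and exact sequences}, J. Fac. Sci. Univ. Tokyo Sect.~I \textbf{8} (1960), 507--576.

\end{thebibliography}

\end{document}
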